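# Pure infiniteness of Fell bundle algebras without projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Szymański showed that pure infiniteness of the reduced algebra of an exact, residually aperiodic Fell bundle can be tested on the unit fibre $A$, provided $A$ has the ideal property or finitely many invariant ideals. We prove this for a much larger class, which contains all $A$ of finite nuclear dimension, all $C_0(\Omega)$ with $\Omega$ finite-dimensional, and all $\mathcal Z$-stable $A$. It suffices to test a fixed amplification, and the conclusion is strong pure infiniteness.

## 1. Results

Let $\mathcal B$ be a Fell bundle over a discrete group $G$, with unit fibre $A$, and let $B=C^*_r(\mathcal B)$. Terminology for Fell bundles is that of [KS].

A positive element $a$ is *properly infinite* if $a\oplus a\precsim a$; we allow $a=0$. The algebra $B$ is *purely infinite* if all its positive elements are properly infinite [KR1]. It is *strongly purely infinite* if for all $a_1,a_2\in B^+$, $c\in B$ and $\varepsilon>0$ there are $s_1,s_2\in B$ with
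$$\|s_r^*a_rs_r-a_r\|<\varepsilon\quad(r=1,2),\qquad \|s_1^*cs_2\|<\varepsilon. \tag{1}$$
One can then take the $s_r$ to be contractions [KiS2, Remark 3.2(i)], and $B$ is purely infinite [KR2, Proposition 5.4].

### Previous results

Suppose that $\mathcal B$ is exact and residually aperiodic. By [KS, Theorem 4.10], which extends [RS], $B$ is purely infinite if and only if every $a\in A^+$ is properly infinite in $B$, **provided that $A$ has the ideal property or finitely many invariant ideals**. The dynamical criterion [KS, Theorem 5.13] has the same restriction.

The strongest later versions I know are those of Kwaśniewski–Meyer [KM] and Kwaśniewski–Meyer–Prasad [KMP]. They cover inverse semigroup actions and groupoids, and allow smaller families of test elements. They still require finitely many invariant ideals, or projections that separate these ideals. The introduction of [KMP] points out this limitation.

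The known results that avoid projections need other strong assumptions.

- Kirchberg–Sierakowski [KiS1, KiS2] assume a simultaneous diagonalisation property. Their dynamical condition, $G$-separation, never holds on a compact space.
- Blanchard–Kirchberg [BK] treat algebras whose own primitive ideal space is Hausdorff and finite-dimensional.
- OpenAI [O1] proved that pure infiniteness implies strong pure infiniteness, and that weak pure infiniteness suffices for exact C\*-algebras. Both hypotheses concern every positive element of $B$. Likewise, the $\mathcal Z$-stability theorem [O2] needs finite nuclear dimension of $B$ itself.

The difficulty is to glue local copies of properly infinite elements. For general C\*-algebras such gluing fails, even over an interval [RRT].

### New results

Say that a locally compact space *has dimension at most $d$* if either

- it is Hausdorff and its compact subsets have covering dimension at most $d$, or
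- it has a basis of compact open sets (it need not be Hausdorff).

Call a C\*-algebra $I$ *basic* if one of the following holds:

- (a) $I$ has finite nuclear dimension;
- (b) $\operatorname{Prim}I$ has finite dimension;
- (c) $I\cong I\otimes\mathcal Z$;
- (d) $I$ is strongly purely infinite (equivalently, by [O1], purely infinite).

Call $A$ **tame** if every nonzero ideal of every quotient of $A$ contains a nonzero basic ideal.

Properties (a)–(d) pass to ideals and quotients. So every algebra with a composition series of basic subquotients is tame, and no uniform bound on the dimensions is needed. By Baire's theorem, $C_0(\Omega)$ is tame whenever $\Omega$ is a countable union of closed finite-dimensional subsets.

**Theorem A.** *Let $\mathcal B$ be exact and residually aperiodic, and assume*

> (H) *$A$ is tame, or $\operatorname{Prim}B$ has finite dimension.*

*Then the following are equivalent.*

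1. *There is $n\ge1$ such that $a\otimes1_n$ is properly infinite in $M_n(B)$ for every $a\in A^+$.*
2. *Every $a\in A^+$ is properly infinite in $B$.*
3. *$B$ is purely infinite.*
4. *$B$ is strongly purely infinite.*

The restrictions on ideals in [KS], [KM] and [KMP] all fall under the zero-dimensional case of (H). In our generality $B$ need not have the ideal property. An example is $\mathbb F_2$ acting on $\partial\mathbb F_2\times[0,1]$, trivially on the second factor.

**Corollary B.** *Under the hypotheses of Theorem A, suppose that every nonzero $a\in A^+$ is Cuntz equivalent to a residually $\mathcal B$-infinite element. Then $B$ is strongly purely infinite.*

*In particular, consider an exact, residually topologically free partial action on a finite-dimensional locally compact Hausdorff space $\Omega$. If every nonempty open set is $G$-paradoxical or residually $G$-infinite, then $C_0(\Omega)\rtimes_rG$ is strongly purely infinite.*

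This follows from Theorem A and [KS, Corollary 5.4, Propositions 4.5 and 5.8]. In [KS, Corollary 5.14], $\Omega$ had to be totally disconnected or to have finitely many closed invariant sets.

Call $B$ *nowhere scattered* if no irreducible image of $B$ contains a nonzero compact operator. The method also solves the Global Glimm Problem for our algebras.

**Theorem C.** *Under the hypotheses of Theorem A, suppose that $B$ is nowhere scattered. Then for all $a\in B^+$ and $\varepsilon>0$ there is $r\in\overline{aBa}$ with $r^2=0$ and $(a-\varepsilon)_+\in\overline{BrB}$.*

I do not know whether (H) can be dropped altogether. For example, general actions on the Hilbert cube are not covered.

The main step is a separation theorem inside $A$, Theorem 4.1. Its formulation is modelled on the separation step in [O1], but its proof is different. We use filling families as in [KiS2]. Lemma 3.1 is inspired by marker arguments in topological dynamics (see [Sz]). Lemma 3.2(a) is inspired by the construction of full elements of small trace in [RT]; a completely positive map replaces the traces.

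## 2. Preliminaries

Let $A\subseteq B$ be any inclusion of C\*-algebras, and let $\widehat B$ be the spectrum of $B$. An element $x\in B$ is a *normaliser* if $xAx^*\cup x^*Ax\subseteq A$. Call the inclusion *admissible* if:

- **(A1)** $A$ contains an approximate unit for $B$, and the normalisers span a dense subspace.
- **(A2)** If $D\subseteq B$ is hereditary, $\pi\in\widehat B$ and $\pi(D)\ne0$, then there is $z\in B$ with $zz^*\in D$, $z^*z\in A$ and $\pi(z)\neq0$.
- **(A3)** If $\pi\in\widehat B$ and $e\in\pi(A)$ is a projection with $e\pi(A)e=\mathbb Ce$, then $e\pi(B)e=\mathbb Ce$.

These conditions, and (H), pass to the quotient inclusions $A/(A\cap J)\subseteq B/J$. **We prove Theorems A and C for all admissible inclusions satisfying (H).**

We use two standard comparison facts. If $a\precsim b$, or if $\|a-b\|<\delta$, then $(a-\delta)_+=r^*br$ for some $r$. If $b$ is properly infinite, then $a\precsim b$ for every positive $a$ in the ideal generated by $b$ [KR1, Proposition 3.5].

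**Lemma 2.1.** *An exact, residually aperiodic Fell bundle gives an admissible inclusion.*

*Proof.* Condition (A1) is clear. Let $\pi\in\widehat B$ and $J=\ker\pi$. By [KS, Corollaries 3.6 and 4.8], $J$ is graded and $B/J$ is the reduced algebra of an aperiodic quotient bundle. For $e$ as in (A3), aperiodicity applied to the hereditary subalgebra $\mathbb Ce$ shows that $e$ compresses every other fibre to zero. This proves (A3).

For (A2), let $E\colon B\to A$ be the canonical expectation. It induces a faithful expectation on $B/J$, so there is $b\in D^+$ with $\|\pi(E(b))\|=1$. By [KS, Lemma 4.2] and approximation, some $h\in A^+$ satisfies
$$\|\pi(h(b-E(b))h)\|<\tfrac14,\qquad\|\pi(hE(b)h)\|>\tfrac34 .$$
An approximate unit of $A\cap J$ is one for $J$. Hence, for suitable $u\in(A\cap J)^+$, the element $g=h(1-u)$ satisfies $\|g^*(b-E(b))g\|<\frac14$. Write $(g^*E(b)g-\frac14)_+=r^*g^*bgr$ and take $z=b^{1/2}gr$. ∎

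The inclusion $C_0(\mathcal G^{(0)})\subseteq C^*_r(\mathcal G)$ is also admissible when $\mathcal G$ is an inner exact, residually topologically free, Hausdorff étale groupoid. Here (A2) is part (1) of the theorem in the introduction of [KM]. Condition (A3) holds because isolated points of closed invariant sets have trivial isotropy. So Theorems A and C cover these groupoids too.

From now on $A\subseteq B$ is admissible. For a subset or element $S$ of $B$, put
$$\widehat S=\{\pi\in\widehat B:\pi(S)\neq0\}.$$
For $a\in A^+$ put $\operatorname{Her}(a)=\overline{aAa}$. Write $[P]$ and $[b]$ for the support projections in $B^{**}$ of a subalgebra $P$ and a positive element $b$.

Recall that $\widehat B$ is locally compact, that $\pi\mapsto\|\pi(b)\|$ is lower semicontinuous, and that $\{\pi:\|\pi(b)\|\ge t\}$ is compact for $t>0$. A finite cover and functional calculus give:

> **(F)** If $P$ is a C\*-subalgebra and $K\subseteq\widehat P$ is compact, then some positive contraction $a\in P$ has $\|\pi(a)\|=1$ for all $\pi\in K$.

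**Lemma 2.2.** *If $P\subseteq A$ is hereditary and $J$ is an ideal of $B$, then $\widehat{P\cap J}=\widehat P\cap\widehat J$.*

*Proof.* Let $\pi\in\widehat P\cap\widehat J$. By (A2) there is $a\in A\cap J$ with $\pi(a)\ne0$. By irreducibility and (A1), $\pi(gxa)\ne0$ for some $g\in P$ and some normaliser $x$. Now $(gxa)(gxa)^*\in P\cap J$. The other inclusion is clear. ∎

**Lemma 2.3.** *Let $Q\subseteq A$ be hereditary, $b\in A^+$ and $t>0$. The set*
$$W=\{\pi\in\widehat B:\ \langle\pi(b)\xi,\xi\rangle<t\|\xi\|^2\text{ for some }\xi\in\overline{\pi(Q)H_\pi}\}$$
*is open. For every compact $L\subseteq W$ there is a hereditary $Q'\subseteq Q$ with $L\subseteq\widehat{Q'}$ and $[Q']b[Q']\le t[Q']$.*

*Proof.* For $q\in Q^+$ put $h_q=(q(t-b)q)_+$. Then $\pi(h_q)\neq0$ exactly when a vector $\xi$ as above exists in $\overline{\pi(q)H_\pi}$. So the open sets $\widehat{h_q}$ increase with $q$ and have union $W$.

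Choose $q$ with $L\subseteq\widehat{h_q}$, and put $Q'=\operatorname{Her}(qh_qq)$. Since $h_q\in\operatorname{Her}(q)$, we have $\widehat{Q'}=\widehat{h_q}$. In any representation, the vectors $\zeta=qh_q\eta$ are dense in the range of $[Q']$. They satisfy $\langle(t-b)\zeta,\zeta\rangle=\langle h_q^3\eta,\eta\rangle\ge0$. ∎

## 3. Small elements with large support

**Lemma 3.1.** *Let $P\subseteq A$ be hereditary, and suppose that $\operatorname{Prim}P$ or $\operatorname{Prim}B$ has dimension at most $d$. Let $E_1,\dots,E_m\subseteq P$ be hereditary, $K\subseteq\bigcup_i\widehat{E_i}$ compact, $F\subseteq B$ finite and $\varepsilon>0$. Then there are positive contractions $f_{ij}\in E_i$, $0\le j\le d$, such that*

- *$\|f_{ij}xf_{i'j}\|<\varepsilon$ for all $x\in F$, all $j$ and all $i\neq i'$;*
- *$\max_{i,j}\|\pi(f_{ij})\|=1$ for all $\pi\in K$.*

*Proof.* First suppose that $X=\operatorname{Prim}P$ has dimension at most $d$. View $X$ as an open subset of $\operatorname{Prim}A$, and let $I_V$ be the ideal of $A$ corresponding to an open set $V$. Put $Z_\pi=\{\rho\in X:\rho\supseteq A\cap\ker\pi\}$. Then $\|\pi(f)\|=\sup_{\rho\in Z_\pi}\|f+\rho\|$ for $f\in P$.

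*Step 1: reductions.* Choose $e_i\in E_i^+$ and $\delta>0$ with $\max_i\|\pi(e_i)\|>2\delta$ on $K$. For $\pi\in K$, the set $Z_\pi$ meets one of the compact sets
$$C_i=\{\rho:\|e_i+\rho\|\ge2\delta\}.$$
Replace $E_i$ by $\operatorname{Her}((e_i-\delta)_+)$. The open set $X_i=\{\rho:E_i\not\subseteq\rho\}$ contains $C_i$, and some $a_i\in P^+$ acts as a unit on $E_i$. Replace $F$ by the elements $a_ixa_{i'}$ and use (A1). After decreasing $\varepsilon$, we may assume that $F=F^*$ consists of normalisers $x$ with $x^*x,xx^*\in P$.

For such $x$, the Hilbert $A$-bimodule $\overline{AxA}$ induces a Rieffel homeomorphism $\theta_x$ between open subsets of $X$. Its domain is $\{\rho:x^*x\notin\rho\}$, and its inverse is $\theta_{x^*}$. The ideal generated by $xI_Vx^*$ is $I_{\theta_x(V)}$, where $\theta_x(V)$ means $\theta_x(V\cap\operatorname{dom}\theta_x)$. In particular, each $Z_\pi$ is invariant under $\theta_x$.

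Approximate $x$ by $xg(x^*x)$, with $g$ vanishing near $0$, and include the adjoints. In the Hausdorff case we may thus assume that each $\theta_x$ extends to a continuous injection from a compact subset of $X$ into $X$.

Let $\Theta$ be the finite set of composites of fewer than $m$ maps $\theta_x$, including the identity, restricted to $C=\bigcup_iC_i$.

*Step 2: general position.* We find open sets $C_i\subseteq U_{ij}\subseteq V_{ij}\subseteq X_i$, with $U_{ij}$ contained in a compact subset of $V_{ij}$, such that:

> **(∗)** For each $\rho\in C$ there is $j$ such that no point $\theta(\rho)$, $\theta\in\Theta$, lies in $\bigcup_i(V_{ij}\setminus U_{ij})$.

If $X$ has a basis of compact open sets, take $U_{ij}=V_{ij}$ compact and open.

Otherwise $X$ is Hausdorff. Extend each $\theta\in\Theta$ to a continuous injection with compact domain $D_\theta$. Choose real $h_i\in C_c(X_i)$ equal to $2$ on $C_i$. Consider families of real functions $h_{ij}\in C_0(X)$ with $\|h_{ij}-h_i\|<\frac14$. For each choice of pairs $(i_j,\theta_j)_{j=0}^d$, require that the map
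$$\bigcap_jD_{\theta_j}\to\mathbb R^{d+1},\qquad\rho\mapsto\big(h_{i_jj}(\theta_j(\rho))\big)_{j=0}^d$$
miss the point $(1,\dots,1)$.

This condition is open by compactness. It is also dense. Indeed, a map into $\mathbb R^{d+1}$ from a compact space of dimension at most $d$ can be perturbed to miss a point. The coordinates involve different members of the family, and each $\theta_j$ is injective. So Tietze's theorem realises the perturbation by small changes of the $h_{i_jj}$.

There are finitely many conditions, so one family satisfies them all. For some $0<\eta<\frac12$, all these maps then miss $[1-\eta,1+\eta]^{d+1}$. The sets $U_{ij}=\{h_{ij}>1+\eta\}$ and $V_{ij}=\{h_{ij}>1-\eta\}$ satisfy (∗).

*Step 3: construction.* Choose positive contractions $g_{ij}\in E_i\cap I_{V_{ij}}$ of norm one at every point of $U_{ij}$. Put
$$T_{ij}=\bigcup_{i'<i,\ x\in F}\theta_x(V_{i'j}).$$
Recursively in $i$, define
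$$f_{ij}=g_{ij}^{1/2}(1-u)g_{ij}^{1/2}\in E_i\cap I_{V_{ij}},$$
with $u$ far along an approximate unit of $E_i\cap I_{T_{ij}}$. For $i'<i$ and $x\in F$, the element $y=g_{ij}^{1/2}xf_{i'j}$ has $yy^*\in E_i\cap I_{T_{ij}}$. So $u$ can be chosen with $\|f_{ij}xf_{i'j}\|<\varepsilon$. Taking adjoints covers $i'>i$. Moreover, $f_{ij}$ has norm one on $U_{ij}\setminus T_{ij}$.

Let $\pi\in K$. Pick $\rho\in Z_\pi\cap C_i$ for some $i$, and take $j$ from (∗). If $\rho\notin T_{ij}$, then $\|\pi(f_{ij})\|=1$. Otherwise some $\theta_{x^*}(\rho)$ lies in $Z_\pi\cap V_{i'j}$ with $i'<i$, and by (∗) it lies in $U_{i'j}$. Repeat with this point and the same $j$. The index decreases, so after fewer than $m$ moves we reach a point of $Z_\pi$ at which some $f_{i''j}$ has norm one.

If instead $\operatorname{Prim}B$ has dimension at most $d$, take $X=\operatorname{Prim}B$, $Z_\pi=\{\ker\pi\}$ and $\theta_x=\mathrm{id}$. Let $I_V$ be the intersection of $A$ with the ideal of $B$ corresponding to $V$. The same proof applies, with Lemma 2.2 supplying the $g_{ij}$. ∎

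The constant in the next lemma does not depend on $N$.

**Lemma 3.2.** *Let $P\subseteq A$ be hereditary and $K\subseteq\widehat P$ compact. Let $z_1,\dots,z_N\in B$ and $b_1,\dots,b_N\in A^+$ satisfy $z_kz_k^*\le b_k$ and $\sum_kb_k\le1$. Put $\Psi(p)=\sum_kz_k^*pz_k$. Assume one of:*

- *(a) $\dim_{\rm nuc}P\le d$, and $z_kz_l^*\in A$ for all $k,l$;*
- *(b) $\operatorname{Prim}P$ or $\operatorname{Prim}B$ has dimension at most $d$.*

*Then there is $p\in P^+$ with $\|\pi(p)\|>1$ for all $\pi\in K$ and*
$$\|\Psi(p)\|\le M_d:=64(d+1)^5 .$$

*Proof of (a).* Choose $a\in P$ by (F), and put $w_{kl}=z_kz_l^*$. By the definition of nuclear dimension [WZ], there is a net of completely positive contractions
$$P\xrightarrow{\ \psi^j\ }F^j\xrightarrow{\ \varphi^j\ }P\qquad(0\le j\le d)$$
with $F^j$ finite-dimensional and $\varphi^j$ of order zero, such that the maps $\Phi^j=\varphi^j\psi^j$ satisfy $\sum_j\Phi^j\to\mathrm{id}$ pointwise.

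Represent faithfully the algebra of bounded nets in $A$ modulo null nets. In it, the $\Phi^j$ induce completely positive maps whose sum is the inclusion of $P$. By Arveson's Radon–Nikodym theorem [Ar, Theorem 1.4.2], each has the form $x\mapsto\kappa_jx$, where $0\le\kappa_j\le1$ commutes with $P$. The matrix $(aw_{kl}a)_{k,l}\in M_N(P)$ is positive, and $\kappa_j^2\le\kappa_j$. Hence, far along the net,
$$\big(\Phi^j(a)w_{kl}\Phi^j(a)\big)_{k,l}\le\big(\Phi^j(aw_{kl}a)\big)_{k,l}+1 \tag{2}$$
for all $j$, and $\|\sum_j\Phi^j(a)-a\|<\frac12$. Fix such an approximation.

Fix $j$. Write $\varphi^j=h\sigma(\cdot)$, where $h=\varphi^j(1)$ and $\sigma\colon F^j\to P^{**}$ is a homomorphism whose image commutes with $h$. In each matrix block $s$ of $F^j$, choose a rank-one eigenprojection $e_s$ of $\psi^j(a)$ for the largest eigenvalue $\lambda_s\le 1$ in that block. Put
$$e=\sum_se_s,\qquad T_j=\varphi^j(e)\Phi^j(a)=h^2\sigma(e\psi^j(a))\in P^+ .$$
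In each block, $(e\psi^j(aw_{kl}a)e)_{k,l}$ is $e_s$ times a positive scalar matrix. That matrix has trace at most one, because $\sum_kw_{kk}\le1$. So it has norm at most one. Compressing (2) by $\varphi^j(e)$ now gives
$$\|\Psi(T_j^2)\|=\|(T_jw_{kl}T_j)_{k,l}\|\le2 .$$

Let $\pi\in K$ and $\gamma=1/(2d+2)$. For some $j$ we have $\|\pi(\Phi^j(a))\|\ge\gamma$. With $t_s=\|\pi(\varphi^j(1_s))\|$, this says that $t_s\lambda_s\ge\gamma$ for some block $s$. Hence $\|\pi(T_j)\|\ge t_s^2\lambda_s\ge\gamma^2$. The element $p=2\gamma^{-4}\sum_jT_j^2$ is as required.

*Proof of (b).* Fix $\pi\in K$ and put $E^0=P$. Given a hereditary $E^{k-1}$ with $\pi(E^{k-1})\neq0$, let $\mu_k$ be the infimum of $\langle\pi(b_k)\xi,\xi\rangle$ over unit vectors $\xi\in\overline{\pi(E^{k-1})H_\pi}$. Lemma 2.3 gives a hereditary $E^k\subseteq E^{k-1}$ with
$$\pi(E^k)\ne0,\qquad\|[E^k]b_k[E^k]\|\le\mu_k+1/N .$$
Testing on a unit vector for $E^N$ shows that $\sum_k\mu_k\le1$. So every positive contraction $f\in E^N$ satisfies
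$$\|\Psi(f^2)\|\le\sum_k\|fb_kf\|\le2 .$$

By compactness, finitely many such algebras $E_1,\dots,E_m$ have $K\subseteq\bigcup_i\widehat{E_i}$. Apply Lemma 3.1 with $F=\{z_kz_l^*\}$ and $\varepsilon=(mN)^{-2}$. For fixed $j$, the positive elements $\Psi(f_{ij}^2)$ have norm at most $2$, and their pairwise products have norm at most $N^2\varepsilon$. Their sum $S$ therefore satisfies $S^2\le2S+1$, so $\|S\|\le3$. Take $p=2\sum_{i,j}f_{ij}^2$, which has $\|\Psi(p)\|\le6(d+1)$. ∎

## 4. The separation theorem

**Theorem 4.1.** *Let $A\subseteq B$ be admissible and satisfy (H), with $B$ nowhere scattered. Let $P,Q\subseteq A$ be hereditary, let $K\subseteq\widehat P$ and $L\subseteq\widehat Q$ be compact, and let $c\in B$ and $\tau>0$. Then there are hereditary subalgebras $P'\subseteq P$ and $Q'\subseteq Q$ with*
$$K\subseteq\widehat{P'},\qquad L\subseteq\widehat{Q'},\qquad\|[P']\,c\,[Q']\|^2\le\tau .$$

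The elements $c$ for which this holds for all $P,Q,K,L,\tau$ form a closed subspace: for a sum, shrink the subalgebras twice. By (A1), we may assume that $c$ is a normaliser with $\|c\|\le1$.

Fix $Q$, $c$ and $\tau$. For $p\in A^+$, let $W(p)$ be the open set of Lemma 2.3 for $b=c^*pc$ and $t=\tau$. Decreasing $p$ enlarges $W(p)$.

Call a set $S\subseteq\widehat B$ **good** if, for *every* hereditary $P\subseteq A$ and every compact $K\subseteq\widehat P$, there is $p\in P^+$ with
$$\|\pi(p)\|>1\ \text{ for all }\pi\in K,\qquad S\subseteq W(p).$$
It suffices to show that $L$ is good. Indeed, $P'=\operatorname{Her}((p-1)_+)$ then satisfies $K\subseteq\widehat{P'}$ and $[P']\le p$, and Lemma 2.3 provides $Q'$.

**Lemma 4.2.** *If $Q\neq0$, there is a nonempty open good set.*

*Proof.* If $A$ is tame, the ideal of $A$ generated by $Q$ contains a nonzero basic ideal $I$. Choose $q_0\in(Q\cap I)^+$ of norm one. If instead $\operatorname{Prim}B$ has finite dimension, choose any $q_0\in Q^+$ of norm one. Put $Q_0=\operatorname{Her}(q_0)$.

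**Case 1: $\dim_{\rm nuc}I\le d$, or one of $\operatorname{Prim}I$ and $\operatorname{Prim}B$ has dimension at most $d$.** Choose $N$ with $M_d+1\le N\tau/2$. We first find an irreducible representation $\rho$, of either $A$ or $B$, such that some self-adjoint element of $\rho(Q_0)$ has at least $N$ nonzero spectral values.

*(a)* Suppose that $\dim_{\rm nuc}I\le d$ and that $Q_0$ has an irreducible representation of dimension at least $N$. Extend it to an irreducible representation $\rho$ of $A$, and use Kadison's transitivity theorem.

If $\dim_{\rm nuc}I\le d$ and there is no such representation, then $Q_0$ is of type I. We may then change $q_0$ so that $Q_0$ is commutative. Nuclear dimension does not increase under passage to hereditary subalgebras or quotients, and for $C(Y)$ it bounds $\dim Y$ [WZ, Propositions 2.3–2.6]. So $\operatorname{Prim}Q_0$ has dimension at most $d$, and we are in situation (b).

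*(b)* Suppose that $\operatorname{Prim}Q_0$ or $\operatorname{Prim}B$ has dimension at most $d$. Take any $\rho\in\widehat{Q_0}\subseteq\widehat B$. If $\rho(Q_0)$ were finite-dimensional, it would contain a minimal projection of $\rho(A)$. By (A3) this projection would have rank one, which is excluded. So $\rho(Q_0)$ contains a self-adjoint element with infinite spectrum.

In both situations, functional calculus gives mutually orthogonal positive contractions $q_1,\dots,q_N\in Q_0$ with $\|\rho(q_k)\|=1$. Fix a unit vector $\eta_0\in H_\rho$. By Kaplansky's density theorem there are contractions $x_k$, in $A$ for (a) and in $B$ for (b), with $\|\rho(q_kx_k)\eta_0\|^2>\frac12$. Put
$$y_k=q_kx_k,\qquad z_k=cy_k,\qquad b_k=cq_k^2c^*,\qquad\Psi(p)=\sum_kz_k^*pz_k .$$
Then $z_kz_k^*\le b_k\in A$ and $\sum_kb_k\le1$. In situation (a) we also have $z_kz_l^*\in A$. The set
$$O=\Big\{\pi\in\widehat B:\big\|\pi\big(\textstyle\sum_ky_k^*y_k\big)\big\|>N/2\Big\}$$
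is open and nonempty. We show that it is good.

Given $P$ and $K$, choose $a\in P$ by (F). Put $w=acq_0$ and $P_1=\operatorname{Her}(ww^*)\subseteq P$. Since $w$ is a normaliser, $P_1=\overline{wAw^*}$. So the polar decomposition of $w$ gives an isomorphism $P_1\cong\operatorname{Her}(w^*w)\subseteq Q_0$. Thus Lemma 3.2 applies to $P_1$.

We have $az_k\in\overline{wB}$. Hence, for $u$ far along an approximate unit of $P_1$, the element $p_0=2a(1-u)a$ satisfies $\|\Psi(p_0)\|\le1$. Also $\|\pi(p_0)\|=2$ on $K\setminus\widehat{P_1}$. So the compact set
$$K_1=\{\pi\in K:\|\pi(p_0)\|\le1\}$$
lies in $\widehat{P_1}$. Let $p_1$ be given by Lemma 3.2 for $P_1$ and $K_1$, and put $p=p_0+p_1$. Then $\|\pi(p)\|>1$ on $K$, and $\|\Psi(p)\|\le N\tau/2$.

For $\pi\in O$, choose a unit vector $\eta$ such that the vectors $\xi_k=\pi(y_k)\eta$ satisfy $\sum_k\|\xi_k\|^2>N/2$. They lie in $\overline{\pi(Q)H_\pi}$, and
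$$\sum_k\langle\pi(c^*pc)\xi_k,\xi_k\rangle\le N\tau/2<\tau\sum_k\|\xi_k\|^2 .$$
So one of them shows that $\pi\in W(p)$.

**Case 2: $I$ is $\mathcal Z$-stable or strongly purely infinite.** For $h_1,h_2\in I^+$, $x\in I$ and $\varepsilon>0$, there are contractions $s_1,s_2\in I$ such that
$$\|s_1^*xs_2\|<\varepsilon,\qquad\|\pi(s_r^*h_rs_r)\|>\|\pi(h_r)\|-\varepsilon\quad(r=1,2) \tag{3}$$
for every representation $\pi$.

For strongly purely infinite $I$ this follows from (1). If $I\cong I\otimes\mathcal Z^{\otimes\infty}$, approximate the data in a finite stage $I\otimes\mathcal Z^{\otimes l}$. Take $s_r=u\otimes k_r$, with $u$ in an approximate unit of that stage and $k_1,k_2$ orthogonal positive norm-one elements of the next factor. Then (3) holds because $\|\pi(y\otimes k)\|=\|\pi(y\otimes 1)\|\,\|k\|$, as $\mathcal Z$ is simple and nuclear.

We show that $O=\{\pi:\|\pi(q_0^2)\|>\frac34\}$ is good. Given $P$ and $K$, define $a$ and $w$ as in Case 1. Put $\delta=\tau/16$. Apply (3) with
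$$h_1=w^*w,\qquad h_2=q_0^2,\qquad x=w^*cq_0,\qquad\varepsilon=\min(\delta/2,1/4).$$
Let $g\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
$$p=2a\,g(ww^*)\,a+(2/\delta)\,ws_1s_1^*w^*\in P^+ .$$
Let $\pi\in K$. If $\|\pi(ww^*)\|\le\delta$, the first term has norm $2$ in $\pi$. Otherwise the second term has norm greater than $1$ in $\pi$.

The element $y=q_0s_2$ satisfies
$$\|y^*c^*pcy\|\le4\delta+2\varepsilon^2/\delta<\tau/2,$$
while $\|\pi(y^*y)\|>\frac12$ on $O$. Hence $O\subseteq W(p)$. ∎

**Lemma 4.3.** *Suppose that $S_1$ is good, and that $S\setminus W$ is good for every open $W\supseteq S_1$. Then $S$ is good. In particular, finite unions of good sets are good.*

*Proof.* Given $P$ and $K$, choose $p$ for $S_1$. By compactness, $\|\pi(p)\|>1+\delta$ on $K$ for some $\delta>0$. So $P_1=\operatorname{Her}((p-1-\delta)_+)$ has $K\subseteq\widehat{P_1}$. Choose $p'\in P_1^+$ for $K$ and the good set $S\setminus W(p)$.

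Put $p''=\min(p',1+\delta)$. Then $\|\pi(p'')\|>1$ on $K$. Also $p''\le p'$ and $p''\le(1+\delta)[P_1]\le p$. Hence $W(p'')\supseteq W(p)\cup W(p')\supseteq S$. The last assertion follows because subsets of good sets are good. ∎

*Proof of Theorem 4.1.* Let $U$ be the union of all open sets whose compact subsets are all good. By local compactness and Lemma 4.3, every compact subset of $U$ is good. It remains to show that $\widehat Q\subseteq U$.

Suppose not, and write $U=\widehat J$ for an ideal $J$ of $B$. The image of $Q$ in $B/J$ is nonzero. Lemma 4.2 gives a nonempty, relatively open $O\subseteq\widehat B\setminus U$ that is good for the quotient inclusion.

We claim that $O$ is good for $A\subseteq B$. Given $P$ and $K$, solve the problem in the quotient for $K\setminus U$, and lift the solution to $p_0\in P^+$. The compact set $\{\pi\in K:\|\pi(p_0)\|\le1\}$ lies in $\widehat P\cap\widehat J$. By Lemma 2.2 and (F), some $p_1\in(P\cap J)^+$ has norm $2$ on this set. Every $\pi\in O$ annihilates $p_1$, so $p_0+p_1$ proves the claim.

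The set $U\cup O$ is open. If $S\subseteq U\cup O$ is compact and $W\supseteq O$ is open, then $S\setminus W$ is a compact subset of $U$, hence good. So $S$ is good by Lemma 4.3. By the definition of $U$ this gives $O\subseteq U$, a contradiction. ∎

## 5. Proofs of Theorems A and C

**Proposition 5.1.** *Let $A\subseteq B$ be as in Theorem 4.1. For $r=1,2$, let $D_r\subseteq B$ be hereditary and $K_r\subseteq\widehat{D_r}$ compact. Let $c\in B$, $n\ge1$ and $\eta>0$. Then there are $b_r\in D_r^+$ such that*

- *$K_r\subseteq\widehat{b_r}$ and $\|[b_1]c[b_2]\|\le\eta$;*
- *each $b_r$ is Cuntz equivalent to a finite direct sum $\bigoplus_ie_i\otimes1_n$ with $e_i\in A^+$.*

*Proof.* Fix $r$ and $\pi\in K_r$. Since $B$ is nowhere scattered, $\pi(D_r)$ is infinite-dimensional. So there are mutually orthogonal $d_1,\dots,d_n\in D_r^+$ with $\pi(d_k)\ne0$. By irreducibility, some $w\in d_1Bd_2B\cdots Bd_n$ has $\pi(w)\ne0$. We have $w^*w\precsim d_k$ for all $k$. Hence there are $y_k\in\overline{d_kB}$ with $y_k^*y_l=\delta_{kl}h$, where $h$ is a cut-down of $w^*w$ with $\pi(h)\ne0$.

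After multiplying the $y_k$ by a function of $h$, we may assume that $h$ acts as a unit on a hereditary $D\subseteq B$ with $\pi(D)\neq0$. Take $z$ from (A2) for this $D$. In the same way, arrange that $z^*z$ acts as a unit on a hereditary $E\subseteq A$ with $\pi(E)\ne0$. The elements $x_k=y_kz\in\overline{D_rB}$ satisfy
$$[E]x_k^*x_l[E]=\delta_{kl}[E].$$

By local compactness we obtain finitely many such systems $(E_i,x_{i1},\dots,x_{in})$, indexed by $i\in\Lambda_r$, and compact sets $L_i\subseteq\widehat{E_i}$ covering $K_r$. Take $\Lambda_1$ and $\Lambda_2$ disjoint. Put $M=n(|\Lambda_1|+|\Lambda_2|)$, and choose $\delta>0$ with $M\delta\le\min(\frac12,\frac\eta2)$.

Apply Theorem 4.1 finitely many times to shrink the $E_i$, keeping $L_i\subseteq\widehat{E_i}$, until
$$\|[E_i]x_{ik}^*x_{i'l}[E_{i'}]\|\le\delta,\qquad\|[E_i]x_{ik}^*cx_{i'l}[E_{i'}]\|\le\delta$$
for all $i\ne i'$ and all $k,l$. Choose $e_i\in E_i^+$ with $L_i\subseteq\widehat{e_i}$. Define the row $X_r=(x_{ik}[e_i])_{i\in\Lambda_r,\,k\le n}$ over $B^{**}$, and put
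$$\Delta_r=\bigoplus_{i\in\Lambda_r}e_i\otimes1_n,\qquad b_r=X_r\Delta_rX_r^*=\sum_{i\in\Lambda_r,\,k}x_{ik}e_ix_{ik}^*\in D_r .$$

Then $\|X_r^*X_r-[\Delta_r]\|\le\frac12$ and $\|X_1^*cX_2\|\le\eta/2$. The element $b_r$ is Cuntz equivalent to $\Delta_r^{1/2}X_r^*X_r\Delta_r^{1/2}$, which lies between $\frac12\Delta_r$ and $\frac32\Delta_r$. So $b_r$ is Cuntz equivalent to $\Delta_r$, and in particular $K_r\subseteq\widehat{b_r}$.

Finally, $X_r$ is bounded below by $2^{-1/2}$ on its support, and its range contains that of $[b_r]$. Hence $\|[b_1]c[b_2]\|\le2\|X_1^*cX_2\|\le\eta$. ∎

*Proof of Theorem A.* The implications $4\Rightarrow3\Rightarrow2\Rightarrow1$ are standard. Assume condition 1.

First, $B$ is nowhere scattered. Otherwise some $\pi(B)$ contains the compact operators, and (A2) applied to their preimage gives $a\in A^+$ with $\pi(a)$ compact and nonzero. After a cut-down, $\pi(a)$ has finite nonzero rank. Then $a\otimes1_n$ is not properly infinite, a contradiction.

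Let $a_1,a_2\in B^+$, $c\in B$ and $\varepsilon>0$. By scaling we may assume $\|a_r\|\le1$. Put
$$D_r=\overline{(a_r-\varepsilon)_+B(a_r-\varepsilon)_+},\qquad K_r=\{\pi:\|\pi(a_r)\|\ge2\varepsilon\},$$
and let $g(t)=\max(t,\varepsilon)^{-1/2}$. Apply Proposition 5.1 with the element $g(a_1)cg(a_2)$, the integer $n$ from condition 1, and $\eta=\varepsilon$.

Direct sums of properly infinite elements are properly infinite, so each $b_r$ is properly infinite. Since $K_r\subseteq\widehat{b_r}$, the ideal generated by $b_r$ contains $(a_r-2\varepsilon)_+$. Hence $(a_r-2\varepsilon)_+\precsim b_r$, and there is $v_r\in\overline{b_rB}$ with $v_r^*v_r=(a_r-3\varepsilon)_+$.

Put $s_r=g(a_r)v_r$. Since $a_rg(a_r)^2$ acts as a unit on $D_r$, we get
$$s_r^*a_rs_r=(a_r-3\varepsilon)_+,\qquad\|s_1^*cs_2\|\le\|[b_1]g(a_1)cg(a_2)[b_2]\|\le\varepsilon .$$
As $\varepsilon$ was arbitrary, $B$ is strongly purely infinite. ∎

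*Proof of Theorem C.* Apply Proposition 5.1 with $n=2$, $D_1=\overline{aBa}$, $K_1=\{\pi:\|\pi(a)\|\ge\varepsilon\}$ and $K_2=\emptyset$. This gives $e\in M_m(A)^+$ with $e\oplus e\precsim a$ and $\pi(e)\ne0$ on $K_1$. By compactness, $\|\pi(e)\|>\delta$ on $K_1$ for some $\delta>0$.

There are rows $Y_1,Y_2$ with entries in $\overline{aB}$ such that $Y_k^*Y_l=\delta_{kl}(e-\delta)_+$. Then $r=Y_1Y_2^*\in\overline{aBa}$ satisfies $r^2=0$ and $Y_1^*rY_2=(e-\delta)_+^2$. So $K_1\subseteq\widehat r$, which gives $(a-\varepsilon)_+\in\overline{BrB}$. ∎
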